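\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\grad}{grad}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Infinitesimally bendable hypersurfaces\\ and Lelieuvre's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the local classification, due to Sbrana and
Dajczer--Vlachos, of the infinitesimally bendable Euclidean hypersurfaces
of rank two. The proof also produces the bending by a single quadrature.
\end{abstract}

It has been known since the 19th century that three nonzero principal
curvatures make a hypersurface $f\colon M^n\to\R^{n+1}$, $n\geq 3$, both
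isometrically and infinitesimally rigid. Away from flat points, this leaves
the hypersurfaces whose Gauss map has rank two. Sbrana \cite{sb2} and Cartan
\cite{ca} determined which of these can be isometrically deformed. The
infinitesimal problem was solved in part by Sbrana \cite{sb1} and in full by
Dajczer and Vlachos \cite{dv}; see also Chapter 14 of \cite{dt}.

The proof in \cite{dv}, which to our knowledge is the only approach in
print, has several stages. Bendings are first matched with certain Codazzi
tensors by checking the integrability of two overdetermined systems. These
tensors are analyzed by means of the splitting tensor of the relative
nullity foliation, projected to the space of leaves, and carried through the
Gauss parametrization. A final change of unknown yields a Moutard equation.
Our purpose is to show that these stages can be bypassed. A bending amounts
to one closed one-form, linear algebra determines the shape of that form, and
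the Moutard equation just says that it is closed.

All objects in this paper are smooth. An \emph{infinitesimal bending} of $f$
is a map $\T\colon M^n\to\R^{n+1}$ with $\<\T_*X,f_*X\>=0$ for every tangent
vector $X$. It is \emph{trivial} if $\T=\mathcal{D}f+w$ for a constant
skew-symmetric $\mathcal{D}$ and a constant vector $w$. Following \cite{dj},
we call $f$ \emph{infinitesimally bendable} if it has an infinitesimal
bending that is not trivial on any open subset. The bending is \emph{unique}
if every other one is a constant multiple of it plus a trivial one. Recall
that $f$ is \emph{ruled} if it sends the leaves of some foliation of
codimension one into affine subspaces of dimension $n-1$. It is
\emph{surface-like} if it is locally a cylinder whose base is a surface in
$\R^3$ or a three-dimensional cone in $\R^4$.

By a \emph{family of hyperplanes} we mean a map
$\Phi=(\varphi_0,\varphi)\colon U\to\R\times\R^{n+1}$, defined on an open
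subset of the $(u,v)$-plane, such that $\varphi,\varphi_u,\varphi_v$ are
linearly independent; that is, $g=\varphi/\|\varphi\|$ is an immersion. The
hyperplanes in question are
$$
G(u,v,x)=\<\varphi(u,v),x\>-\varphi_0(u,v)=0.
$$
The hypersurface $f$ is an \emph{envelope} of $\Phi$ if there is a map
$\pi\colon M^n\to U$ such that $G=G_u=G_v=0$ at $(\pi(p),f(p))$ for all
$p\in M^n$. We call $\Phi$ a \emph{Moutard family} if
\begin{equation}\label{moutard}
\Phi_{z_1z_2}+m\Phi=0
\end{equation}
for some $m\in C^\infty(U)$, where $(z_1,z_2)=(u,v)$ in the \emph{hyperbolic}
case and $(z_1,z_2)=(u+iv,u-iv)$ in the \emph{elliptic} case.

\begin{theorem}[Dajczer--Vlachos]\label{main}
Let $f\colon M^n\to\R^{n+1}$, $n\geq 3$, have rank two at every point.
\begin{itemize}
\item[(i)] Suppose that $f$ is infinitesimally bendable and is not ruled on
any open subset. Then $f$ is an envelope of a Moutard family on each
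connected component of an open dense subset of $M^n$.
\item[(ii)] Suppose that $f$ is an envelope of a Moutard family. Then its
restriction to any simply connected open subset is infinitesimally bendable.
If $f$ is not surface-like on any open subset, the bending of that
restriction is unique.
\end{itemize}
\end{theorem}

The bending in (ii) is explicit. Take the bivector
\begin{equation}\label{lelieuvre}
\Omega=\int\Phi\wedge(\Phi_u\,du-\Phi_v\,dv)\quad\mbox{or}\quad
\Omega=\int\Phi\wedge(\Phi_v\,du-\Phi_u\,dv)
\end{equation}
in the hyperbolic or elliptic case, respectively, and regard it as a
skew-symmetric endomorphism of $\R^{n+2}$. Then $\T$ consists of the last
$n+1$ components of $\Omega(-1,f)$.

Part (i) does not need the assumption, made in \cite{dv}, that $f$ is nowhere
surface-like. On the other hand, we have spelled out two conventions that are
tacit there: the bending in (i) is nontrivial on every open subset, and the
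exclusion of surface-like hypersurfaces remains in force for uniqueness.
Section \ref{examples} shows that the theorem is false without either one.

The tools are borrowed from the theory of surfaces. The map $\Omega$ combines
the rotation and translation fields of Darboux \cite{da}. Writing them in
homogeneous coordinates is the idea behind the Darboux--Sauer theorem on the
projective invariance of infinitesimal rigidity; see Izmestiev \cite{iz} and
S\'evennec \cite{se}. For surfaces, the latter paper contains the lift used
in Lemma \ref{rotation} and a version of the symmetry argument that opens the
proof of Lemma \ref{shape}. The integrands in (\ref{lelieuvre}) are those of
Lelieuvre \cite{le}; see \cite{kp} for projective versions. The relation
between closed bivector-valued forms and Moutard equations is known in the
theory of Koenigs nets; see \cite{bs} and, for discrete nets, \cite{bu}.
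Lemma \ref{segre} is a case of a theorem of Segre \cite{sg}. What we add is
the observation that in rank two, whatever the dimension, $d\Omega$ descends
to a form of Lelieuvre type on the surface of tangent hyperplanes.

None of these works is used in the proof. Besides the rank theorem and the
Poincar\'e lemma, we only need two standard facts about surfaces. Two
transversal line fields are locally tangent to the curves of a coordinate
system, and a tensor with $D^2=-I$ satisfies $D\p_u=\p_v$ in suitable
(isothermal) local coordinates.

\section{Parametrizations}

In this section, we fix the notation for envelopes and then translate
Theorem \ref{main} into the language of the Gauss parametrization. The
translation plays no role in the proof.

\subsection{Envelopes of hyperplanes}

Set $F=(-1,f)\colon M^n\to\R^{n+2}$, and regard functions and forms on $U$ as
objects on $M^n$ by means of $\pi$. The equations of an envelope become
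\begin{equation}\label{env}
\<\Phi,F\>=\<\Phi_u,F\>=\<\Phi_v,F\>=0.
\end{equation}
Differentiating the first and using the other two gives $\<\Phi,F_*X\>=0$.
Hence $g\circ\pi$ is a Gauss map of $f$, and
$$
E:=\R F\oplus F_*TM=\Phi^\perp.
$$
If $\pi_*X=0$, then (\ref{env}) shows that $f_*X$ is orthogonal to
$\varphi,\varphi_u,\varphi_v$. Thus $\pi$ is a submersion, and $(u,v)$ can be
completed to local coordinates $(u,v,t_1,\ldots,t_{n-2})$ ranging over a box.
We call such coordinates \emph{adapted}. The fields $\p_{t_k}$ span the kernel
of the second fundamental form of $f$. Note that (\ref{env}) is preserved if
we change the coordinates on $U$ or multiply $\Phi$ by a positive function
on $U$.

Every hypersurface of rank two is locally an envelope. Indeed, the rank
theorem provides coordinates in which its Gauss map $N$ depends only on
$(u,v)$. The function $\gamma=\<f,N\>$ satisfies $d\gamma=\<f,dN\>$. So it too
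depends only on $(u,v)$, and $\Phi=(\gamma,N)$ satisfies (\ref{env}).

\subsection{The Gauss parametrization}

Write $\Phi=\rho\Psi$, where $\rho=\|\varphi\|$ and $\Psi=(\gamma,g)$. The
system $G=G_u=G_v=0$ says that $\<x,g\>=\gamma$ and $\<x,dg\>=d\gamma$. Its
solutions are
$$
x=\gamma g+g_*\grad\gamma+w,
$$
with $w$ normal to $g$ in $\Sf^n$. This is the \emph{Gauss parametrization}
by the pair $(g,\gamma)$.

For the metric induced by $g$, extended complex bilinearly, write
$\nabla_{\p_{z_1}}\p_{z_2}=\Gamma^1\p_{z_1}+\Gamma^2\p_{z_2}$. In \cite{dv}
the pair $(g,\gamma)$ is called \emph{special} hyperbolic or elliptic,
according to the meaning of $(z_1,z_2)$, if in suitable coordinates
\begin{equation}\label{pair1}
\Psi_{z_1z_2}-\Gamma^1\Psi_{z_1}-\Gamma^2\Psi_{z_2}
+\<g_{z_1},g_{z_2}\>\Psi=0
\end{equation}
and there is a positive function $\mu$ with
\begin{equation}\label{pair2}
\mu_{z_2}+2\mu\Gamma^1=0=\mu_{z_1}+2\mu\Gamma^2.
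\end{equation}

\begin{proposition}
The pair $(g,\gamma)$ is special if and only if $\rho\Psi$ is a Moutard family
for some positive function $\rho$.
\end{proposition}

\begin{proof}
Equation (\ref{moutard}) for $\rho\Psi$ reads
$$
\Psi_{z_1z_2}+\frac{\rho_{z_2}}{\rho}\Psi_{z_1}
+\frac{\rho_{z_1}}{\rho}\Psi_{z_2}
+\Big(m+\frac{\rho_{z_1z_2}}{\rho}\Big)\Psi=0.
$$
For a special pair it holds with $\rho=\sqrt\mu$ and
$m=\<g_{z_1},g_{z_2}\>-\rho_{z_1z_2}/\rho$. If it holds for some $\rho$ and
$m$, comparison with the Gauss formula for $g_{z_1z_2}$ shows that its
coefficients are those of (\ref{pair1}). This gives both (\ref{pair1}) and
(\ref{pair2}), with $\mu=\rho^2$.
\end{proof}

Therefore ``an envelope of a Moutard family'' in Theorem \ref{main} may be
replaced by ``given by the Gauss parametrization of a special hyperbolic or
special elliptic pair''. This is the second form of the theorem in \cite{dv}.

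\section{The rotation field}

In this section, we describe all infinitesimal bendings of an envelope $f$ of
an arbitrary family $\Phi$. Bivectors are identified with skew-symmetric
endomorphisms by $(y\wedge z)x=\<z,x\>y-\<y,x\>z$.

\begin{lemma}\label{rotation}
The formula $\Omega F=(\<\T,f\>,\T)$ defines a linear bijection from the maps
$\Omega\colon M^n\to\Lambda^2\R^{n+2}$ with $(d\Omega)F=0$ onto the
infinitesimal bendings $\T$ of $f$. The constant maps correspond to the
trivial bendings.
\end{lemma}

\begin{proof}
The maps $Z\colon M^n\to\R^{n+2}$ with $\<Z,F\>=0$ are exactly those of the
form $Z=(\<\T,f\>,\T)$ with $\T\colon M^n\to\R^{n+1}$. For such a map and any
$s\in\R$,
$$
\<sZ+Z_*X,sF+F_*X\>=s^2\<Z,F\>+sX\<Z,F\>+\<Z_*X,F_*X\>=\<\T_*X,f_*X\>.
$$
So $\T$ is an infinitesimal bending precisely when the linear map
$$
sF+F_*X\in E\longmapsto sZ+Z_*X\in\R^{n+2}
$$
takes each vector to one orthogonal to it. Since $E=\Phi^\perp$, this holds
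precisely when the map extends to a skew-symmetric endomorphism $\Omega$. The
extension is unique and smooth, because $\Omega\Phi\in E$ is determined by
$\<\Omega\Phi,e\>=-\<\Phi,\Omega e\>$ for $e\in E$. The equations
$Z=\Omega F$, $dZ=\Omega\,dF$ that characterize $\Omega$ are equivalent to
$Z=\Omega F$, $(d\Omega)F=0$. Finally, $\T=\mathcal{D}f+w$ corresponds to
$\Omega=\left[\begin{smallmatrix}0&w^t\\-w&\mathcal{D}\end{smallmatrix}\right]$.
\end{proof}

Thus we have to find the closed forms $\omega=d\Omega$ that annihilate $F$.

\begin{lemma}\label{shape}
In adapted coordinates, a one-form $\omega$ with values in
$\Lambda^2\R^{n+2}$ is closed and satisfies $\omega F=0$ if and only if
\begin{equation}\label{form}
\omega=\Phi\wedge\big((a\Phi_u+b\Phi_v)\,du+(c\Phi_u-a\Phi_v)\,dv\big),
\end{equation}
where $a,b,c$ are functions of $(u,v)$ such that
\begin{equation}\label{closed}
\Phi\wedge\big((c\Phi_u-a\Phi_v)_u-(a\Phi_u+b\Phi_v)_v\big)=0.
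\end{equation}
\end{lemma}

\begin{proof}
Let $\omega$ be closed with $\omega F=0$. The exterior derivative of the last
equation is $\omega(X)F_*Y=\omega(Y)F_*X$. The tensor
$\<\omega(X)F_*Y,F_*Y'\>$ is therefore symmetric in $X,Y$ and skew-symmetric
in $Y,Y'$, and hence zero. Together with $\omega F=0$, this says that
$\<\omega(X)e,e'\>=0$ for all $e,e'\in E=\Phi^\perp$. Consequently
$\omega=\Phi\wedge\xi$ for a one-form $\xi$ with values in $E$.

We now compute modulo $\Phi$, where $\Phi_u$ and $\Phi_v$ are still linearly
independent. From $d\omega=0$ we get
$$
\Phi_*X\wedge\xi(Y)\equiv\Phi_*Y\wedge\xi(X).
$$
For $Y=\p_{t_k}$ the right-hand side vanishes, so $\xi(\p_{t_k})$ is a
multiple of both $\Phi_u$ and $\Phi_v$. Hence $\xi(\p_{t_k})\equiv 0$. For
$X=\p_u$ and $Y=\p_v$, exterior multiplication by $\Phi_u$ and by $\Phi_v$
shows that $\xi(\p_u)\equiv a\Phi_u+b\Phi_v$ and
$\xi(\p_v)\equiv c\Phi_u+a'\Phi_v$. The equation itself then gives $a'=-a$,
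which proves (\ref{form}). Since $\omega$ is closed and contains no $dt_k$,
its coefficients do not depend on the $t_k$. Then neither do $a,b,c$.

Any form (\ref{form}) annihilates $F$, by (\ref{env}). If $a,b,c$ depend only
on $(u,v)$, the two terms $a\,\Phi_u\wedge\Phi_v$ in its exterior derivative
cancel, and what is left is $du\wedge dv$ times the left-hand side of
(\ref{closed}).
\end{proof}

Without coordinates, (\ref{form}) reads $\omega(X)=\Phi\wedge\Phi_*DX$, where
$D=\left[\begin{smallmatrix}a&c\\b&-a\end{smallmatrix}\right]$ is a traceless
tensor on $U$. For a given $\omega$, replacing $\Phi$ by $\rho\Phi$ replaces
$D$ by $\rho^{-2}D$. We record three instances of (\ref{closed}):
$$
\begin{array}{c|c|l|l}
 &(a,b,c)&\omega&\mbox{is closed if and only if}\\ \hline
\mathrm{(H)}&(1,0,0)&\Phi\wedge(\Phi_u\,du-\Phi_v\,dv)
&\Phi\wedge\Phi_{uv}=0\\
\mathrm{(E)}&(0,1,-1)&\Phi\wedge(\Phi_v\,du-\Phi_u\,dv)
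&\Phi\wedge(\Phi_{uu}+\Phi_{vv})=0\\
\mathrm{(P)}&(0,1,0)&\Phi\wedge\Phi_v\,du
&\Phi\wedge\Phi_{vv}=0
\end{array}
$$
The conditions in (H) and (E) are the two cases of the Moutard equation
(\ref{moutard}).

\section{The proof of Theorem \ref{main}}

One more fact is required, and only for the uniqueness statement.

\begin{lemma}\label{segre}
Let $f$ be an envelope of $\Phi$. Suppose that at every point $\Phi$ and its
first and second derivatives span a space $W$ of dimension at most four. Then
$f$ is surface-like on some open subset.
\end{lemma}

\begin{proof}
Take adapted coordinates, fix the values of the $t_k$, and let the indices
$1,2$ denote derivatives in $u,v$. By (\ref{env}),
$$
q_{ij}:=\<\Phi_{ij},F\>=-\<\Phi_i,F_j\>=\<\varphi,f_{ij}\>.
$$
Up to the factor $\|\varphi\|$, this is the second fundamental form of $f$ on
a complement of its kernel. So it has an inverse $(q^{ij})$, and
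$\eta=\frac12\sum q^{ij}\Phi_{ij}$ satisfies $\<\eta,F\>=1$. The
three-dimensional space $P=\spa\{\Phi,\Phi_1,\Phi_2\}$ is orthogonal to $F$.
Hence $W=P\oplus\R\eta$ and $\Phi_{ij}-q_{ij}\eta\in P$. Derivatives of
sections of $P$ lie in $W$, so $\Phi_{i12}=\Phi_{i21}$ yields
$$
q_{i1}\eta_2-q_{i2}\eta_1\in W,\qquad i=1,2.
$$
Thus $\eta_1,\eta_2\in W$, and $W$ is a constant subspace of $\R\times\R^{n+1}$.

Its projection $V\subset\R^{n+1}$ contains $\varphi,\varphi_u,\varphi_v$. The
constant vectors in $V^\perp$ are therefore tangent to $f$, which makes $f$
locally a cylinder over a hypersurface $S$ of $V$. If $\dim V=3$ we are done.
If $\dim V=4$, then $W$ is the graph of a linear function on $V$, so
$\varphi_0=\<\varphi,x_0\>$ for a fixed $x_0\in V$. Now $\<\varphi,f-x_0\>=0$
says that the radial field with center $x_0$ is tangent to $S$. Away from
$x_0$, then, $S$ is locally a cone.
\end{proof}

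\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $\Omega$ correspond to a bending that is not trivial on any open
subset, so that $\omega=d\Omega$ is nonzero on a dense set. Every nonempty open
subset of $M^n$ contains a smaller one on which $f$ is an envelope, the tensor
$D$ of $\omega$ has no zeros, and $\det D$ is negative, positive or
identically zero. We shrink this subset further when choosing coordinates.
Note that $D^2=-(\det D)I$.

If $\det D\neq 0$, multiplying $\Phi$ by $|\det D|^{1/4}$ makes $D^2=\pm I$.
When $D^2=I$, coordinates along the two eigendirections put $\omega$ in the
form (H). When $D^2=-I$, isothermal coordinates put it in the form (E). Since
$\omega$ is closed, $\Phi$ is a Moutard family.

If $\det D=0$, choose coordinates such that $\p_v$ spans
$\ker D=\operatorname{im}D$. Then $D\p_u=b\,\p_v$, where $b>0$ after changing
the sign of $v$ if necessary. Multiplying $\Phi$ by $\sqrt b$ puts $\omega$ in
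the form (P), and so $(\Phi\wedge\Phi_v)_v=0$. Hence the $(n-1)$-dimensional
affine subspace $\{G=G_v=0\}$ depends only on $u$. It contains the image of
the corresponding level set of $u$. Thus $f$ is ruled on an open subset, which
has been excluded.

Now take a maximal collection of pairwise disjoint connected open sets on
each of which $f$ is an envelope of a Moutard family. We have just shown that
their union is dense.

(ii) We may assume that $M^n$ is simply connected. Let $\omega_0$ be the form
(H) or (E), according to the type of $\Phi$, and let $D_0$ be its tensor. This
form is closed, annihilates $F$ and has no zeros. By Lemma \ref{rotation}, its
primitive (\ref{lelieuvre}) gives an infinitesimal bending $\T_0$ that is not
trivial on any open subset.

Suppose that $f$ is nowhere surface-like. Let $\T$ be any infinitesimal
bending, with form $\omega$ and locally defined tensor $D$. By (\ref{closed}),
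the entries of both $D$ and $D_0$ satisfy
$$
c\,\Phi_{uu}-2a\,\Phi_{uv}-b\,\Phi_{vv}\in\spa\{\Phi,\Phi_u,\Phi_v\}.
$$
If $D$ and $D_0$ were linearly independent at some point, these would be two
independent relations near that point, and Lemma \ref{segre} would give a
contradiction. Therefore $\omega=\lambda\omega_0$ with
$\lambda\in C^\infty(M)$, and $d\lambda\wedge\omega_0=0$. As
$\Phi\wedge\Phi_u$ and $\Phi\wedge\Phi_v$ are linearly independent, this means
that $d\lambda\wedge du=d\lambda\wedge dv=0$. So $\lambda$ is constant, and
$\T-\lambda\T_0$ is trivial by Lemma \ref{rotation}.
\end{proof}

\section{The excluded cases}\label{examples}

In this section, we check that the two conventions pointed out after Theorem
\ref{main} cannot be dropped.

\subsection{Surface-like hypersurfaces}

The map $\Phi=(uv,u,v,1,0,\ldots,0)$ is harmonic, and hence a Moutard family.
Its envelope is the cylinder $x_3=-x_1x_2$. Since also $\Phi_{vv}=0$, both (E)
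and (P) are closed. Thus uniqueness fails on every open subset.

\subsection{Bendings that are trivial on an open subset}

For an arbitrary bending, part (i) applies to the open set where
$d\Omega\neq 0$. The following example shows that its conclusion may fail on
the rest of a connected hypersurface that is nowhere ruled or surface-like.

Let $\beta(u)=e^{-2/u}$ for $u>0$ and $\beta(u)=0$ for $u\leq 0$, so that
$u^2\beta'=2\beta$. Take $n=4$ and, near the origin,
$$
\Phi=\Big(\frac{ue^v}{1-uv},\,1,\,u,\,e^v,\,u^2,\,v\beta(-u)\Big).
$$
At $(u,v)=(0,0)$ and $x=(0,1,0,0,0)$ we have $G=G_u=G_v=0$, and the Hessian of
$G$ in $(u,v)$ is that of $-uv$. So $G_u=G_v=0$ can be solved for $(u,v)$ in
terms of $x$, and then $G=0$ defines a simply connected envelope $f$ near this
point.

For $L=u^2\p_u\p_v+\p_v-\p_v^2$ one finds $L\Phi=(0,\ldots,0,-\beta(-u))$.
With $(a,b,c)=(\beta,-\beta',0)$, the left-hand side of (\ref{closed}) is
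$-\beta'(u)\,\Phi\wedge L\Phi=0$. Hence $f$ has an infinitesimal bending that
is nontrivial where $u>0$ and has $d\Omega=0$ where $u\leq 0$.

The $2$-jets of the first five components of $\Phi$ are linearly independent
at the origin, and so also nearby. Hence, up to a factor, $L\Phi=0$ is the
only linear relation among $\Phi$ and its first and second derivatives where
$u\geq 0$, and there is no relation where $u<0$. Now $f$ determines $\Phi$ up
to a factor and a change of coordinates, and these preserve the number and
type of such relations. Thus $f$ is not an envelope of a Moutard family on any
open subset of $\{u<0\}$.

Finally, on a surface-like piece $\Phi$ would lie in a four-dimensional
subspace, and there would be two relations. On a ruled piece the second
fundamental form vanishes on the rulings, so they contain its kernel and
project onto curves in $U$. Along each curve the hyperplanes contain a fixed
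ruling, so $\Phi$ stays in a two-dimensional subspace. This gives a parabolic
relation, whereas $L$ is hyperbolic for $u\neq 0$. Therefore $f$ is nowhere
ruled or surface-like.

\end{document}
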